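\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSAT}{\textsc{Planar 3-SAT}}
\newcommand{\LSAT}{\textsc{Linked Planar 3-SAT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\title{Planar 3-SAT with a Clause/Variable Cycle at Linear Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An instance of \LSAT{} is a 3-SAT formula with a cycle that visits all its variables and then all its clauses, such that the cycle and the incidence graph together form a planar graph.
Pilz proved this problem NP-complete by a reduction from \PSAT{} that turns an instance of size $n$ into one of size $O(n^2)$.

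We give a parsimonious polynomial-time reduction of size $O(n)$, which is optimal up to the constant factor unless $\mathrm{P}=\mathrm{NP}$.
The same holds for positive 1-in-3 formulas, for formulas with exactly three distinct variables per clause, for monotone formulas, and for formulas in which the cycle separates negated from unnegated occurrences.
The main step is a layout theorem, proved with circle packings and quadtrees: every planar graph of maximum degree three can be drawn on parallel lines with a linear number of crossings and a linear total edge span.

Although the input is planar, crossings cannot be dispensed with.
We show that every reduction that keeps the incidence graph as a minor has quadratic size in the worst case.
\end{abstract}

\section{Introduction}

The \emph{incidence graph} $G_\phi$ of a CNF formula $\phi$ joins each clause to the variables that occur in it.
The \emph{size} of $\phi$ is the number of vertices of $G_\phi$.
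In a \emph{3-SAT formula}, each clause has one, two, or three literals on distinct variables.
We assume that input formulas are nonempty and have no unused variables.
\PSAT{} is the satisfiability problem for 3-SAT formulas with planar incidence graph.
Lichtenstein~\cite{lichtenstein} showed that it is NP-complete, even if a cycle through all variables can be added to $G_\phi$ without destroying planarity.
The same is true for a cycle through all clauses~\cite{kln}.
Pilz~\cite{pilz} combined the two requirements as follows.

\begin{definition}[\LSAT]
An instance consists of a 3-SAT formula $\phi$ and a Hamiltonian cycle $\kappa$ on the vertex set of $G_\phi$, such that the variables are consecutive along $\kappa$ and $G_\phi\cup\kappa$ is planar.
The question is whether $\phi$ is satisfiable.
\end{definition}

The main theorem of~\cite{pilz} states that this problem is NP-complete.
Its proof draws a planar formula of size $n$ across $O(n)$ vertical lines, which carry variables and clauses in turn, and replaces each edge by a chain of gadgets, one for each pair of lines that the edge passes.
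The result has size $O(n^2)$.
We are not aware of a smaller reduction in the literature.

Drawings on parallel lines have also been studied for their own sake.
Dujmovi\'c and Wood~\cite{dw} consider such layouts of subdivisions.
Bekos et al.~\cite{bekos} bound the number of lines that an edge must span in a crossing-free drawing, and show that it can be linear already for 2-outerplanar graphs.
If crossings are allowed, the classical method is recursion along separators~\cite{leiserson,valiant}, which pays on each of logarithmically many levels.
For layouts in the grid, some loss is unavoidable, as there are planar graphs of bounded degree that need area $\Omega(n\log n)$~\cite{leighton}.
We show that there is no loss if only the distance travelled in one of the two directions is counted.

\subsection{Motivation}

\LSAT{} serves as a source problem when a reduction needs one route through all variable gadgets and then all clause gadgets.
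It has been used for flattening fixed-angle chains~\cite{dilu} and for planar connectivity augmentation~\cite{ntz}, and Pilz's construction has been adapted to packing problems~\cite{as}.
Each reduction from \LSAT{} inherits the blow-up of the reduction to it.
Together with Lichtenstein's construction, the quadratic bound turns a 3-SAT formula of size $s$ into a linked formula of size $O(s^4)$.
This is far from matching the $2^{O(\sqrt n)}$ running time that separators give for planar instances~\cite{lt}.
A linear reduction shows, without any complexity hypothesis, that the cycle $\kappa$ is worth at most a constant factor in the size of the instance.

\subsection{Results}

We say that a formula $\psi$ \emph{represents} $\phi$ if the variables of $\phi$ are among those of $\psi$, and restriction to these variables is a bijection from the satisfying assignments of $\psi$ to those of $\phi$.
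Our main result, Theorem~\ref{thm:main}, is that every planar 3-SAT formula of size $n$ is represented by a linked one of size $O(n)$, which can be computed in polynomial time.
It rests on a layout theorem for planar graphs, Theorem~\ref{thm:program}.

In Section~\ref{sec:variants}, we obtain the same bound for the four restricted variants that are shown to be NP-complete in~\cite{pilz}.
For two of them, the earlier reductions change the number of solutions, while ours do not; see Table~\ref{tbl:overview}.
In Section~\ref{sec:lower}, we show that the quadratic bound is tight for reductions that keep $G_\phi$ as a minor, as the main reduction of~\cite{pilz} does.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Pilz~\cite{pilz}} & \multicolumn{3}{c|}{This paper} \\ \cline{2-6}
Linked variant & size & parsimonious & size & parsimonious & Theorem \\ \hline\hline
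3-SAT & $O(n^2)$ & yes & $O(n)$ & yes & \ref{thm:main} \\ \hline
Positive 1-in-3-SAT & $O(n^2)$ & no & $O(n)$ & yes & \ref{thm:onein3} \\ \hline
Three distinct variables per clause & $O(n^2)$ & no & $O(n)$ & yes & \ref{thm:three} \\ \hline
Monotone clauses & $O(n^2)$ & yes & $O(n)$ & yes & \ref{thm:monotone} \\ \hline
Signs separated by $\kappa$, $\le 3$ occurrences & $O(n^2)$ & yes & $O(n)$ & yes & \ref{thm:sided} \\ \hline
\end{tabular}
\caption{Reductions from a planar instance of size $n$.
Those of~\cite{pilz} start from a suitable variant of \PSAT{}; ours all start from \PSAT{} itself.}
\label{tbl:overview}
\end{table}

\section{A linear-size reduction to \LSAT}\label{sec:main}

As in~\cite{pilz}, we place the formula on vertical lines.
Running along a line costs nothing, so a line can be viewed as a register that stores one value at a time.
We pay only for passing a value to a neighboring register.
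The task is thus to process a planar graph with a linear number of such steps.
We first show how to do this for a graph that is made of clusters arranged in a square.
We then find a hierarchy of such arrangements whose total area is linear.

\subsection{Column formulas}

\emph{Column $j$} is the vertical line $x=j$, for an integer $j$.
A \emph{column drawing} of a graph is a crossing-free drawing in which the vertices lie on columns and each edge is an $x$-monotone curve between two consecutive columns.
It is described by the order of the vertices on each column.
A \emph{column formula} is a 3-SAT formula together with a column drawing of its incidence graph that has the variables on even columns and the clauses on odd columns.
The following observation is due to Pilz.

\begin{lemma}[\cite{pilz}]\label{lem:cycle}
Every column formula of size at least three has a cycle $\kappa$ that makes it an instance of \LSAT.
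Moreover, the edges that leave their clause to the right can be drawn inside $\kappa$, and the other edges outside.
\end{lemma}
\begin{proof}
Sort the variables $v_1,\dots,v_a$ and the clauses $c_1,\dots,c_b$ by column, and within a column by height.
Let $\kappa=v_1\dots v_a\,c_b\dots c_1$.
Two chords $v_ic_j$ and $v_{i'}c_{j'}$ with $i<i'$ interleave if and only if $j>j'$.
Suppose that both edges leave their clause to the same side.
If $v_i$ and $v_{i'}$ are on different columns, then $j<j'$.
If they are on the same column, then $j\le j'$, as the two edges do not cross.
Hence each of the two classes of edges can be drawn on one side of $\kappa$.
\end{proof}

\subsection{Programs}

Let $G$ be a graph in which every vertex has degree one, two, or three.
Each edge consists of two \emph{half-edges}, one at each endpoint.
For a vertex set $U$, let $d(U)$ be the number of edges with exactly one endpoint in $U$.
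We have \emph{registers} $1,2,3,\dots$, each of which is empty or holds one half-edge.
There are three kinds of \emph{steps}.
\begin{itemize}
\item \emph{Open} an edge: put its two half-edges into two consecutive empty registers.
\item \emph{Swap} the contents of two consecutive registers.
\item \emph{Close} a vertex whose half-edges fill consecutive registers, in any order: empty these registers.
\end{itemize}
A \emph{program for $U$} is a sequence of steps that opens each edge inside $U$ once, closes each vertex of $U$ once, and opens or closes nothing else.
Its \emph{inputs} are the half-edges at $U$ of the $d(U)$ edges that leave $U$.
At the start, they are in registers $1,\dots,d(U)$, in an order specified by the program, and all other registers are empty.
At the end, all registers are empty.
The \emph{length} of a program is its number of steps, and its \emph{width} is the largest register it uses, the input registers included.
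A program for $G$ is a program for its whole vertex set.

We can \emph{move} a half-edge from register $i$ to an empty register $j$ by at most $2|i-j|$ swaps between $i$ and $j$, so that all other registers end up unchanged.

\begin{theorem}\label{thm:program}
Given a planar graph with $n$ vertices, all of degree one, two, or three, one can compute in polynomial time a subdivision of it, and a program for this subdivision of length $O(n)$ and width $O(\sqrt n)$.
\end{theorem}

Drawing register $i$ as column $i$, with time running upward, turns such a program into a drawing with $O(n)$ crossings in which the edges travel a total horizontal distance of $O(n)$.

Our first tool combines programs.
The widest program is run last and does not enter the overhead.
This device is familiar from register allocation for expression trees~\cite{su}.

\begin{lemma}\label{lem:combine}
Let $U$ be partitioned into $U_1,\dots,U_k$, and let $S\ge d(U)$ be a positive integer.
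Let $q_1,\dots,q_k\subseteq[0,S]^2$ be closed axis-parallel squares with integer corners and disjoint interiors.
Suppose that $q_i$ has side $s_i\ge \max\{1,d(U_i)\}$, and that $q_i$ meets $q_j$ whenever an edge joins $U_i$ and $U_j$.
Suppose further that $U_i$ has a program of length $t_i$ and width at most $w_i$, where $w_1\ge\dots\ge w_k$, and put $w_2=0$ if $k=1$.
Then $U$ has a program of width at most $\max\{w_1,\,8S+w_2\}$ and length
\[
\sum_{i}t_i+O\Bigl(S^2+\sum_{i\ge2}w_i^2\Bigr).
\]
\end{lemma}
\begin{proof}
The inputs of $U$ stay in registers $1,\dots,S$ until they are needed.
Registers $S+1,\dots,2S$ are reserved for the inputs of $U_1$.
For $c=1,\dots,S$, the interval $[c-1,c]$ of the $x$-axis gets a \emph{first} register $2S+6c-3$ and a \emph{second} register $2S+6c$.
For each edge between two parts $U_i$ and $U_j$, fix an integer point of $q_i\cap q_j$, its \emph{contact point}.
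Assign the half-edges at $U_i$ of these edges to distinct unit intervals in the projection of $q_i$ to the $x$-axis.
This is possible because $d(U_i)\le s_i$.

We sweep upward in rounds $y=0,\dots,S$, each with three phases.
\begin{enumerate}
\item Take the edges with a contact point $(x,y)$ one by one.
Open the edge in registers $2S+6c-2$ and $2S+6c-1$, where $c=\max\{x,1\}$, and move each half-edge to a register of its interval.
Use the first register if the bottom side of the half-edge's square is at height $y$, and the second one otherwise.
\item \emph{Call} each $U_i$ whose square has its top side at height $y$.
All inputs of $U_i$ are present at this time, and the call, described below, takes them away.
\item Move the content of each occupied first register to the corresponding second register.
\end{enumerate}
In phase~1, the two registers of $[c-1,c]$ are claimed only by the squares that contain $[c-1,c]\times[y,y+1]$ and $[c-1,c]\times[y-1,y]$, respectively.
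If the first register is used, then the lower of these squares, if it exists, ends at height $y$ and is called in phase~2.
So every move has an empty target.
In phases 1 and 3, a half-edge at $U_i$ travels a total distance of $O(s_i)$.
These phases therefore take $O(\sum_i s_i^2)=O(S^2)$ steps.

To call $U_1$, we only move its inputs to the reserved registers.
After the last round, all other registers are empty.
We then move these inputs to registers $1,\dots,d(U_1)$ in the required order and run the program for $U_1$.
The moves take $O(S^2)$ steps.

To call $U_i$ with $i\ge2$, let $p$ be the first register of the leftmost unit interval of $q_i$.
Let $a_1<a_2<\cdots$ be the occupied registers from $p$ on, and note that $a_j\ge p+3(j-1)$.
In decreasing order of $j$, move the content of $a_j$ to
\[
\max\{a_j,\;p+w_i+j-1\}.
\]
These targets are strictly increasing in $j$.
Only half-edges with $j\le w_i$ are moved, each by at most $w_i$, and no register beyond $8S+w_i$ is used.
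Now registers $p,\dots,p+w_i-1$ are empty.
We move the inputs of $U_i$ there, run the program for $U_i$ shifted by $p-1$, and return the remaining displaced half-edges in increasing order of $j$.
Apart from $t_i$, the call takes $O(w_i^2+s_i^2)$ steps, plus $O(S)$ steps for each input of $U_i$ that is an input of $U$.
Since $U$ has at most $S$ inputs, the bounds follow.
\end{proof}

\subsection{Mosaics}

From now on, lengths and distances in the plane are measured in the maximum norm.
A \emph{dyadic square} is a closed square obtained from $[0,1]^2$ by repeated quartering.
We write $\ell(P)$ for the side of a square $P$ and $P^{t}$ for the set of points at distance at most $t$ from $P$, and we put $P^*=P^{\ell(P)/8}$.

We use balanced quadtrees, a standard tool in mesh generation~\cite{beg}.
A \emph{balanced quadtree} is a finite set $\cS$ of dyadic squares, called \emph{split}, with the following property: if $P$ is split, then so is every dyadic square of side $2\ell(P)$ that meets $P$.
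In particular, the parent of a split square is split.
The \emph{cells} are the maximal dyadic squares that are not split; they tile $[0,1]^2$.
If $Q$ is a cell, then a dyadic square of side $\ell(Q)/2$ that meets $Q$ is not split, and hence lies in a cell.
This gives the following facts.
\begin{itemize}
\item[(Q1)] A cell $Q$ meets at most 12 other cells, and their sides are between $\ell(Q)/2$ and $2\ell(Q)$.
\item[(Q2)] Disjoint cells $Q$ and $Q'$ have distance at least $\max\{\ell(Q),\ell(Q')\}/2$.
\item[(Q3)] If $Q$ is a cell, then $Q^*$ contains no other cell.
\end{itemize}
For (Q3), note that such a cell would meet $Q$ by (Q2) and have side at most $\ell(Q)/8$, contrary to (Q1).

\begin{definition}
A \emph{mosaic} of a graph is a balanced quadtree with an assignment of the vertices to its cells, such that the cells of any two adjacent vertices are equal or meet.
For a cell $q$, we write $d(q)$ for $d(U)$, where $U$ is the set of vertices that $q$ holds.
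The mosaic has \emph{density at most $\lambda$} if $d(q)\le\lambda\ell(q)$ for every cell $q$.
\end{definition}

Planarity enters the proof of Theorem~\ref{thm:program} only through the next lemma.
Circle packings were used in a similar role to obtain separators~\cite{mttv} and drawings with large angles~\cite{mp}.
We rely on three known results.
\begin{itemize}
\item One can add edges to a connected planar graph of maximum degree three, in polynomial time, to obtain a triangulation whose maximum degree is bounded by an absolute constant~\cite{kb}.
\item Every triangulation is the contact graph of interior-disjoint discs, where the three discs of the outer face are congruent and enclose the others~\cite{koebe}.
The centers give a crossing-free straight-line drawing.
If the outer discs have unit radius, the centers can be computed up to an error $\delta$ in time polynomial in the number of vertices and $\log(1/\delta)$~\cite{mohar,mohar2}; see also~\cite{dlq}.
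\item If a disc of radius $r$ is surrounded by a cycle of at most $\Delta$ discs tangent to it, then each of them has radius at least $c_\Delta r$, where $c_\Delta>0$ depends only on $\Delta$ (the Ring Lemma~\cite{rs}).
\end{itemize}

\begin{lemma}\label{lem:initial}
Given a connected planar graph $G$ with $n\ge4$ vertices and maximum degree at most three, one can compute in polynomial time a subdivision of $G$ with $O(n)$ vertices and a mosaic of this subdivision.
The mosaic has $O(n^2)$ cells, and each cell has side at least $2^{-O(n)}$ and holds $O(1)$ vertices.
\end{lemma}
\begin{proof}
Extend $G$ to a triangulation $T$ of bounded degree and take its circle packing.
We can surround the three outer discs by further discs of the same radius, as in the hexagonal packing, so the Ring Lemma applies to every disc of $T$.
Hence tangent discs have radii within a constant factor of each other.
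Consequently, in the straight-line drawing of $T$, all angles of the bounded faces are bounded below by a positive constant.
We claim that there is an absolute integer constant $K$ such that any two edges $e$ and $f$ satisfy
\begin{equation}\label{eq:edges}
|e|\le K|f| \ \text{ if they share an endpoint,}\qquad |e|\le K\dist(e,f)\ \text{ otherwise.}
\end{equation}
The first inequality follows from the comparison of radii.
For the second, consider the function on the outer triangle that is linear on each bounded face, is $1$ at the endpoints of $e$, and is $0$ at all other vertices.
The faces at the endpoints of $e$ have altitudes $\Omega(|e|)$, and the outer triangle is convex.
So this function is $O(1/|e|)$-Lipschitz.
It is $1$ on $e$ and $0$ on $f$, which proves the claim.

Scale the drawing so that it has diameter $1/2$ and lies in the middle of $[0,1]^2$.
By~\eqref{eq:edges}, every edge has length at least $2^{-O(n)}$.
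So~\eqref{eq:edges} survives, with a larger $K$, when the centers are replaced by sufficiently good approximations with $O(n)$ bits.
These can be computed in polynomial time.
We now discard the edges that are not in $G$.

Split a dyadic square $P$ if there is an edge $f$ with $|f|\le\ell(P)$ and $\dist(f,P)\le\ell(P)$.
The same edge then works for every dyadic square of side $2\ell(P)$ that meets $P$, so this is a balanced quadtree.
The unit square is split.
There are $O(n)$ possible sides, and an edge accounts for $O(1)$ squares of each side, so there are $O(n^2)$ cells.

Let an edge $e$ meet a cell $q$.
As $q$ is not split, $|e|>\ell(q)$.
As its parent is split, some edge $f$ has $|f|\le2\ell(q)$ and $\dist(e,f)\le4\ell(q)$.
With~\eqref{eq:edges}, we get
\[
\ell(q)<|e|\le4K\ell(q).
\]
Disjoint edges that meet $q$ thus have distance more than $\ell(q)/K$, so there are at most $K^2$ pairwise disjoint ones.
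As the degrees are bounded, only $O(1)$ edges meet $q$.

Subdivide every edge into $9K$ equal pieces, and assign each vertex to a cell that contains it.
A piece is shorter than half the side of any cell that it meets.
By (Q2), we have a mosaic, and each cell holds $O(1)$ vertices.
\end{proof}

The next lemma lowers the density of a mosaic by merging cells.
It is a discrete form of the Calder\'on--Zygmund decomposition~\cite{stein}.
What matters is that the area of the merged cells is paid for by the dense cells alone.

\begin{lemma}\label{lem:coarsen}
Let $M$ be a mosaic and let $\mu>0$ be rational.
Call a cell $q$ of $M$ \emph{dense} if $d(q)>2^{-11}\mu\ell(q)$, and let $D=\sum_{q\text{ dense}}d(q)\ell(q)$.
One can compute in polynomial time a mosaic $M'$ of density at most $\mu$, whose split squares are among those of $M$, with the following properties.
\begin{itemize}
\item[(a)] Each cell $q$ of $M$ passes all its vertices to one cell $Q$ of $M'$, and $q\subseteq Q^*$.
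\item[(b)] A square that is a cell of both mosaics holds the same vertices in both.
\item[(c)] The cells of $M'$ that are not cells of $M$ have total area at most $2^{17}D/\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cS$ be the quadtree of $M$.
For a dyadic square $P$, put
\[
m(P)=\sum_{q\subseteq P^*}d(q)\ell(q),
\]
where $q$ ranges over the cells of $M$.
Call $P$ \emph{overloaded} if it has a parent in $\cS$ and $m(P)>2^{-9}\mu\ell(P)^2$.
Let $\cF$ be the smallest subset of $\cS$ that contains the parents of all overloaded squares, and that contains, with each square, all members of $\cS$ of half its side that meet it.
Then $\cS\setminus\cF$ is a balanced quadtree, and we take it as the quadtree of $M'$.
None of its cells is overloaded, and each of its cells that is not a cell of $M$ belongs to $\cF$.

We first prove (c).
Every member of $\cF$ is reached from the parent of some overloaded square $P$ by a chain of squares in which consecutive ones meet and the sides halve.
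So all its points are within distance $3\ell(P)$ of $P$.
Go through the overloaded squares by decreasing side, and select $R$ if $R^*$ is disjoint from $R_0^*$ for every $R_0$ selected before.
For each overloaded $P$, there is then a selected $R$ with $\ell(R)\ge\ell(P)$ whose center is within $\frac54\ell(R)$ of the center of $P$.
Hence the squares of side $10\ell(R)$ concentric with the selected squares $R$ cover all members of $\cF$.
The cells that are not dense contribute at most $2^{-11}\mu(\frac54\ell(R))^2\le2^{-10}\mu\ell(R)^2$ to $m(R)$, so the dense cells contribute at least $2^{-10}\mu\ell(R)^2$.
As the squares $R^*$ are disjoint,
\[
\sum_R100\,\ell(R)^2\le100\cdot2^{10}D/\mu\le2^{17}D/\mu.
\]

It remains to assign the vertices.
This is trivial if the unit square is the only cell of $M'$, so assume that it is not.
For a cell $Q$ of $M'$ and $0\le t\le\ell(Q)/8$, let $X(Q,t)$ be the set of vertices held by the cells of $M$ that are contained in $Q^t$.
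Consider an edge between cells $q$ and $q'$ of $M$.
If $q\subseteq Q^t$, then $q'\subseteq Q^{t+\ell(q')}$, and $\ell(q')\le2\ell(q)$.
So the set of all $t$ with $q\subseteq Q^t$ and $q'\not\subseteq Q^t$ has measure at most $2\ell(q)$.
Therefore
\[
\int_0^{\ell(Q)/8}d(X(Q,t))\,dt\le2m(Q)\le2^{-8}\mu\ell(Q)^2,
\]
and we can choose $t_Q$ with $d(X(Q,t_Q))\le\mu\ell(Q)/32$.
Only polynomially many values of $t$ have to be tried.

Order the cells of $M'$ arbitrarily, and let each cell $q$ of $M$ pass its vertices to the first $Q$ with $q\subseteq Q^{t_Q}$.
There is such a $Q$, since $q$ lies in a cell of $M'$.
This gives (a), and (b) follows from (Q3), applied to both quadtrees.

Suppose that an edge now joins two different cells $Q$ and $Q'$.
By (a), the squares $Q^*$ and $Q'^*$ meet, so $Q$ and $Q'$ meet by (Q2).
Thus $M'$ is a mosaic.
If $P$ is the earlier of $Q$ and $Q'$, then the edge has exactly one endpoint in $X(P,t_P)$.
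By (Q1), the cell $Q$ of $M'$ therefore satisfies $d(Q)\le(1+12\cdot2)\,\mu\ell(Q)/32\le\mu\ell(Q)$.
\end{proof}

\subsection{A hierarchy of linear total area}

\begin{proof}[Proof of Theorem~\ref{thm:program}]
Components can be processed one after the other, and those of constant size are trivial.
So assume that the graph is connected and $n\ge4$.
Take the subdivision and the mosaic $M_0$ of Lemma~\ref{lem:initial}.
Choose a power of two $\lambda_0=2^{O(n)}$ such that $M_0$ has density at most $\lambda_0$, and put $\lambda_j=2^{-19j}\lambda_0$.
Obtain $M_j$ from $M_{j-1}$ by Lemma~\ref{lem:coarsen} with $\mu=\lambda_j$.
Stop at the first index $J$ for which one cell holds all vertices.
Since the graph is connected, this happens at the latest when $\lambda_j<1$, so $J=O(n)$.

A cell of $M_j$ that is not a cell of $M_{j-1}$ is \emph{born at stage $j$}.
A cell holds the same vertices for as long as it exists, and it never returns once it has disappeared.
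We claim that
\begin{equation}\label{eq:area}
A:=\sum_{j=1}^{J}\ \sum_{Q\text{ born at stage }j}\bigl(\lambda_j\ell(Q)\bigr)^2=O(n).
\end{equation}
By Lemma~\ref{lem:coarsen}(c),
\[
A\le2^{17}\sum_{j=1}^J\ \sum_{q}\lambda_j\,d(q)\ell(q),
\]
where the inner sum ranges over the cells of $M_{j-1}$ that are dense for $\mu=\lambda_j$.
We collect the terms of this double sum by cell.
If $q$ is a cell of $M_0$, each of its terms is less than $2^{11}d(q)^2$, by the definition of a dense cell.
These terms decrease geometrically with $j$, so they add up to at most $2^{12}d(q)^2$.
Over all cells of $M_0$, this is $O(n)$.
If $q$ is born at stage $i\ge1$, then $d(q)\le\lambda_i\ell(q)$, and $q$ has terms only for $j>i$.
They add up to at most $2^{-18}(\lambda_i\ell(q))^2$.
Hence $A\le O(n)+A/2$, which proves~\eqref{eq:area}.

The cells of $M_0,\dots,M_J$ that hold at least one vertex form a rooted tree.
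The leaves are cells of $M_0$.
The children of a cell $Q$ born at stage $j$ are the nonempty cells of $M_{j-1}$ that pass their vertices to $Q$.
The root is the nonempty cell of $M_J$.
We construct, from the leaves up, a program for the vertices of each node $Q$, together with a bound $w(Q)$ on its width and a number $S(Q)$.

A leaf $Q$ holds $O(1)$ vertices.
We open the edges among them in unused registers, and then gather the half-edges of each vertex and close it.
This takes length and width $O(1)$.
We let $w(Q)=8S(Q)$ for a sufficiently large constant $S(Q)$.

Let $Q$ be born at stage $j$, and scale the plane by $\lambda_{j-1}$.
Each child $q$ gets side $\lambda_{j-1}\ell(q)\ge d(q)$, and $d(q)\ge1$ because the graph is connected and $j-1<J$.
This side is a power of two, so the scaled child has integer corners.
The children lie in $Q^*$, so after an integer translation they lie in a square $[0,S(Q)]^2$ with
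\[
S(Q)=2\lambda_{j-1}\ell(Q)=2^{20}\lambda_j\ell(Q)\ge d(Q).
\]
We can thus apply Lemma~\ref{lem:combine}.
Let $w_1(Q)\ge w_2(Q)$ be the two largest values of $w$ among the children, where missing values are $0$, and put
\[
w(Q)=\max\{w_1(Q),\,8S(Q)+w_2(Q)\}.
\]
This formula also holds at the leaves.
By~\eqref{eq:area}, we have $\sum_QS(Q)^2=O(n)$.

At each inner node, call the child that plays the role of $U_1$ \emph{heavy}.
Let $Y$ be the sum of $w(Q)^2$ over all nodes that are not heavy, including the root.
The program of the root has length $O(\sum_QS(Q)^2+Y)$ and width at most $\sqrt Y$, so it suffices to show that $Y=O(n)$.
We have $Y=\sum_Q(w(Q)^2-w_1(Q)^2)$, where the sum is over all nodes.
Since $w_1\ge w_2$, each node satisfies
\[
w^2-w_1^2\le(8S+w_2)^2-w_2^2=64S^2+16Sw_2\le192S^2+\tfrac12w_2^2 .
\]
The nonzero values $w_2(Q)$ belong to distinct nodes that are not heavy.
Hence $Y\le192\sum_QS(Q)^2+Y/2$, and $Y=O(n)$.

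There are $O(n)$ stages, each with $O(n^2)$ cells and numbers of $O(n)$ bits, so the construction takes polynomial time.
\end{proof}

\subsection{From programs to formulas}

It is convenient to pass through an intermediate problem.
A \emph{network} is a graph with degrees one, two, or three, in which each edge is labeled $=$ or $\ne$.
Each vertex is an \emph{equality vertex} or, if it has degree three, possibly an \emph{or-vertex}.
A \emph{solution} gives a truth value to every half-edge, subject to three rules.
The two halves of an edge are equal or different as its label says.
The half-edges at an equality vertex agree.
At least one half-edge at an or-vertex is true.

To subdivide an edge, we insert an equality vertex, keep the label on one of the two new edges, and label the other one $=$.
This preserves the solutions bijectively.

A planar 3-SAT formula of size $n$ becomes a planar network with $O(n)$ vertices as follows.
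Replace a variable with $r$ occurrences by a path of $r$ equality vertices joined by $=$-edges, and attach the occurrences to the path in their cyclic order.
Label an occurrence $\ne$ if it is negated and $=$ otherwise.
Replace each clause by an or-vertex.
If the clause has fewer than three literals, duplicate one of them through equality vertices, and subdivide any parallel edges.
The solutions correspond bijectively to the satisfying assignments.

We also need a \emph{crossover}.
This is a plane network with four terminals $a,b,a',b'$ in this order on its outer face, whose solutions correspond bijectively to the assignments with $a=a'$ and $b=b'$.
Such gadgets are well known~\cite{lichtenstein,hunt}; we recall one based on planar circuits~\cite{mccoll}.
Compute $c=a\oplus b$, and then $b'=a\oplus c$ and $a'=c\oplus b$.
Compute each $x\oplus y$ by the planar circuit $g=x\uparrow y$, $x\oplus y=(x\uparrow g)\uparrow(g\uparrow y)$, where $\uparrow$ is \textsc{nand}.
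Express a gate $z=x\uparrow y$ by the clauses $(x\lor z)$, $(\neg x\lor\neg y\lor\neg z)$, and $(y\lor z)$, whose incidence graph is outerplanar.
Finally, convert the resulting formula into a network.

\begin{lemma}\label{lem:network}
Given a planar 3-SAT formula $\phi$ of size $n$, one can compute in polynomial time a network with $O(n)$ vertices and a column drawing of it on $O(\sqrt n)$ columns, such that each vertex of degree three has two edges to the left and one to the right.
Each variable of $\phi$ has an equality vertex of its own, and the values at these vertices give a bijection from the solutions of the network to the satisfying assignments of $\phi$.
\end{lemma}
\begin{proof}
Convert $\phi$ into a planar network and apply Theorem~\ref{thm:program}.
If step $t$ of the program acts on registers $i,\dots,i'$, give it the \emph{box} $[i-\frac13,i'+\frac13]\times[t,t+\frac12]$.
For each of these registers $r$, the box has a \emph{port} on its bottom side at $x=r$ if $r$ is occupied before the step, and one on its top side if $r$ is occupied after the step.
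Ports are equality vertices.

Join each top port to the bottom port of the next step that acts on the same register.
Use an $=$-edge drawn as two segments with a bend at $x=r+\frac14$.
These edges cross neither each other nor any box.
Fill the boxes as follows.
\begin{itemize}
\item If an edge is opened, join the two ports by an edge with the same label.
\item If a vertex is closed, join the ports by $=$-edges to a vertex of the same type.
\item If one half-edge is swapped, join the two ports by an $=$-edge. If two are swapped, insert a crossover.
\end{itemize}
The value of each half-edge of the original network is thus carried from the step that opens its edge to the step that closes its vertex.
So the solutions are preserved bijectively.

Up to translation, there are only finitely many filled boxes.
For each of them, fix a crossing-free polygonal drawing inside the box, with rational coordinates and no vertical segments.
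By bending the edges, we can make each vertex of degree three have two edges leaving to the left and one to the right.
Stretch the whole picture horizontally by a constant integer factor, so that all vertices and bends lie on columns.
Then subdivide each edge wherever it meets a column.
Each step of the program contributes $O(1)$ vertices, and each register contributes $O(1)$ columns.
\end{proof}

A \emph{connector of span $\sigma$} is a column formula on columns $0,\dots,\sigma$ that has a single variable $x$ on column $0$ and a single variable $x'$ on column $\sigma$.
It is an \emph{$=$-connector} if it is satisfiable exactly when $x=x'$, and then by a unique assignment to its other variables.
A \emph{$\ne$-connector} is defined in the same way.

\begin{lemma}\label{lem:connector}
Fix an $=$-connector and a $\ne$-connector of the same span.
Given a planar 3-SAT formula $\phi$ of size $n$, one can compute in polynomial time a column formula of size $O(n)$ on $O(\sqrt n)$ columns that represents $\phi$.
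Each of its clauses belongs to a copy of one of the connectors or consists of three distinct unnegated variables.
\end{lemma}
\begin{proof}
Stretch the drawing of Lemma~\ref{lem:network} by the span.
Turn each equality vertex into a variable, and replace each edge by a thin copy of the connector for its label.
Replace an or-vertex on column $j$ by three variables $a,c,b$ on that column, from top to bottom.
The upper and lower connector from the left end in $a$ and $b$, respectively, and the connector to the right starts in $c$.
Put the clause $(a\lor b\lor c)$ on column $j-1$, between the two connectors from the left.
This creates no crossing.
\end{proof}

The formulas $(\neg x\lor x')\land(x\lor\neg x')$ and $(x\lor x')\land(\neg x\lor\neg x')$ are connectors of span two.
With Lemma~\ref{lem:cycle}, this proves the main theorem.

\begin{theorem}\label{thm:main}
Given an instance $\phi$ of \PSAT{} of size $n$, one can compute in polynomial time an instance of \LSAT{} of size $O(n)$ that represents $\phi$.
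\end{theorem}

The linear bound is the best possible unless $\mathrm P=\mathrm{NP}$.
Indeed, a linked instance is also a planar one, so a polynomial-time reduction that shrinks all large instances could be iterated until the size is constant.

\section{Further variants}\label{sec:variants}

For three of the four variants, the main task is to find suitable connectors.
Vertices on a common column are listed from top to bottom.
In each gadget, the listed orders give a crossing-free drawing.

\subsection{Positive 1-in-3-SAT}

In this variant, each clause consists of three distinct unnegated variables and is satisfied if exactly one of them is true.
We write $R(x,y,z)$ for such a clause.
The planar version is NP-complete~\cite{mr}.

\begin{theorem}\label{thm:onein3}
Given an instance $\phi$ of \PSAT{} of size $n$, one can compute in polynomial time a linked positive 1-in-3 formula of size $O(n)$ that represents $\phi$.
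\end{theorem}
\begin{proof}
We allow networks to have vertices of degree three that impose $R$, and use them to eliminate or-vertices and $\ne$-edges.
The condition $x\ne y$ is expressed by $R(x,y,f)\land R(f,f,t)$, which forces $f=0$ and $t=1$.
The repeated value $f$ is supplied by an equality vertex.
The condition $x\lor y\lor z$ is expressed by
\[
R(x,u,p)\land R(y,u,q)\land R(p,q,r)\land R(u,z',s)\land(z\ne z').
\]
The first three constraints force $u=\neg(x\lor y)$, and the last two exclude exactly the case $u=1$, $z=0$.
In both gadgets, all auxiliary values are determined, and there is a plane drawing with the terminals on the outer face.
We make these replacements inside the boxes in the proof of Lemma~\ref{lem:network}, before fixing their drawings.
In Lemma~\ref{lem:connector}, we then use $R(a,b,c)$ in place of $(a\lor b\lor c)$, and we only need an $=$-connector.

We start from the connector of~\cite{pilz} and force one of its two auxiliary variables to be false.
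Put $x$ on column $0$, the variables $e,a,t,c$ on column $2$, and $y,b$ on column $4$.
The clauses are
\[
\text{column 1: } R(x,e,a),\ R(a,t,c);\qquad
\text{column 3: } R(y,e,a),\ R(a,t,b),\ R(t,c,b).
\]
The three clauses that contain $t$ force $a=b=c=0$ and $t=1$.
The other two then give $e=\neg x$ and $y=x$.
This formula and its mirror image in column $4$, sharing only the variable $y$, form an $=$-connector of span $8$.
\end{proof}

\subsection{Exactly three distinct variables per clause}

Mansfield~\cite{mansfield} proved hardness for planar formulas of this kind.
Each connector used for them in~\cite{pilz} multiplies the number of solutions by 16.
We avoid this factor by first building a column formula with a unique solution.

\begin{theorem}\label{thm:three}
Theorem~\ref{thm:main} holds with the additional requirement that every clause of the linked instance has exactly three distinct variables.
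\end{theorem}
\begin{proof}
We write $[s\to t]$ for the following half of Pilz's connector.
The variables $s$ and $t$ are four columns apart, with new variables $a,u,b$ on the column halfway between them.
The clauses next to $s$ are $(\neg s\lor a\lor u)$ and $(\neg s\lor b\lor\neg u)$.
Those next to $t$ are $(t\lor\neg a\lor u)$ and $(t\lor\neg b\lor\neg u)$.
These four clauses imply $s\to t$.
If $s=t=0$ and $a=1$, their only solution is $u=1$, $b=0$.

Put $z_1,z_2$ on column $4$, a variable $h$ on column $8$, variables $p,q$ on column $12$, and $g_1,g_2,g_3$ on column $14$.
Add $[z_1\to h]$ and $[h\to p]$.
Below them, add $[z_2\to h]$ and $[h\to q]$ upside down, so that the four variables of type $a$ face outward.
Add the clauses
\[
(\neg p\lor\neg g_2\lor g_1),\quad(\neg p\lor\neg q\lor g_2),\quad(\neg q\lor\neg g_2\lor g_3)
\]
on column $13$, and $(\neg g_1\lor\neg g_2\lor\neg g_3)$ on column $15$.
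If $h$ were true, then $p,q,g_1,g_2,g_3$ would all be true, which the last clause forbids.
So $h=z_1=z_2=0$ in every solution.
Moreover, there is exactly one solution in which the topmost variables on columns $4,6,\dots,14$ have the values $0,1,0,1,0,1$, and the bottommost variables do so as well.
Call these the \emph{target values}.

We now enforce the target values.
Given two variables whose values are forced, a single clause on them and a third variable forces that variable to any desired value.
Put a variable $z$ on column $2$, and add variables $r_j$ and $r'_j$ at the top and at the bottom of each column $j=4,6,\dots,14$.
On column $3$, place $(z\lor z_1\lor\neg r_4)$, $(z_1\lor z_2\lor\neg z)$, and $(z\lor z_2\lor\neg r'_4)$.
They force $z=r_4=r'_4=0$.
Let $v_j$ be the variable directly below $r_j$.
For $j=4,6,\dots,12$, add two clauses at the top of column $j+1$.
The upper one uses $r_j$ and $v_j$ to force $r_{j+2}=0$.
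The lower one uses $v_j$ and $r_{j+2}$ to force $v_{j+2}$ to its target value.
Do the same at the bottom.
We obtain a column formula $Z$ on columns $2,\dots,15$ with a unique solution.
In this solution, the topmost and the bottommost variable of every even column are false.

For the $=$-connector, put variables $x_0,x_2,\dots,x_{16}$ on the even columns, with one copy of $Z$ above them and one below.
For $j=0,2,\dots,14$, place
\[
(\neg x_j\lor x_{j+2}\lor f)\quad\text{and}\quad(x_j\lor\neg x_{j+2}\lor f')
\]
on column $j+1$, between the two copies.
Here $f$ is the bottommost variable of the upper copy and $f'$ is the topmost variable of the lower copy, both on column $\min\{j+2,14\}$.
As $f=f'=0$, this is an $=$-connector of span $16$.
Negating both occurrences of $x_{16}$ gives a $\ne$-connector, and Lemmas~\ref{lem:connector} and~\ref{lem:cycle} apply.
\end{proof}

\subsection{Restrictions on the signs}

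A clause is \emph{monotone} if its literals are all negated or all unnegated.
Hardness of the planar problem with monotone clauses is due to de~Berg and Khosravi~\cite{dbk}.

\begin{theorem}\label{thm:monotone}
Theorem~\ref{thm:main} holds with the additional requirement that every clause of the linked instance is monotone.
\end{theorem}
\begin{proof}
As in~\cite{pilz}, two consecutive copies of $(x\lor x')\land(\neg x\lor\neg x')$ form an $=$-connector of span $4$.
For a $\ne$-connector of the same span, put $a,b,b',a'$ on column $2$ and use the clauses
\begin{align*}
\text{column 1: }&(x\lor a),\ (\neg a\lor\neg b),\ (a'\lor b'),\ (\neg x\lor\neg a');\\
\text{column 3: }&(b\lor x'),\ (\neg b'\lor\neg x').
\end{align*}
They form the cycle of implications $\neg x\to a\to\neg b\to x'\to\neg b'\to a'\to\neg x$, so these six literals are equal.
Now apply Lemmas~\ref{lem:connector} and~\ref{lem:cycle}.
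\end{proof}

The last variant is the one used in~\cite{ntz}.

\begin{theorem}\label{thm:sided}
Theorem~\ref{thm:main} holds with the additional requirements that the edges of unnegated occurrences lie inside $\kappa$, the edges of negated occurrences lie outside $\kappa$, and each variable occurs in at most three clauses.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cycle}, we need a column formula in which each clause has its negated variables to the left and its unnegated variables to the right.
We use the cyclic gadget of~\cite{pilz}, which we call a \emph{ring}.
It has a variable $t_i$ above a variable $b_i$ on each of $k$ consecutive even columns.
Its clauses are $(\neg t_i\lor t_{i+1})$ and $(\neg b_i\lor b_{i+1})$ for $i<k$, a left \emph{cap} $(t_1\lor b_1)$, and a right cap $(\neg t_k\lor\neg b_k)$.
They force all $t_i$ to have the same value, the \emph{value of the ring}, and all $b_i$ to have the opposite one.

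Suppose that one ring runs directly above another along four consecutive even columns.
Let $b_1,\dots,b_4$ be the lower variables of the upper ring on these columns, and $t'_1,\dots,t'_4$ the upper variables of the lower ring.
We \emph{tie} the rings by placing $(\neg b_1\lor t'_2)$ and $(\neg t'_3\lor b_4)$ between them.
This forces their values to be opposite.

Stretch the drawing of Lemma~\ref{lem:network} by a factor of $40$ and shift it by one column.
The vertices are now on odd columns, and each edge passes $20$ even columns, which we number $1,\dots,20$.
Each edge will be replaced either by one ring on all $20$ columns, or by two tied rings on columns $1$--$12$ and $9$--$20$.
In both cases, a ring arrives at each endpoint and has its cap on the column of that endpoint.

Consider a vertex.
If present, let $A$ be the uppermost ring from the left, $B$ a second ring from the left, and $C$ the uppermost ring from the right.
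We write $t^A$ and $b^A$ for the two variables of $A$ next to the vertex, and likewise for $B$ and $C$.
At an equality vertex, we tie any two rings that arrive from the same side, using their columns $2$--$5$ or $16$--$19$.
If rings arrive from both sides, we put the following clauses on the column of the vertex, omitting the last one if there is no ring $B$:
\[
(\neg t^A\lor t^C),\quad\text{cap of }A,\quad\text{cap of }C,\quad(\neg b^A\lor b^C),\quad\text{cap of }B.
\]
They force $A$ and $C$ to have the same value.
At an or-vertex, we use
\[
\text{cap of }A,\quad\text{cap of }C,\quad(\neg b^A\lor\neg t^B\lor b^C),\quad\text{cap of }B.
\]
In terms of ring values, the new clause says $A\lor\neg B\lor\neg C$.

Thus every vertex imposes its constraint, provided that we read the value of each half-edge as the value of its ring or as the negation of that value, as dictated by the vertex.
For each edge, one of the two replacements then imposes its label, and we choose that one.
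The resulting column formula has size $O(n)$ and represents $\phi$.
Each variable occurs twice in its ring and at most once elsewhere.
\end{proof}

\subsection{Remark: running times}

All five reductions have linear size and preserve the number of solutions.
This has the following consequence.

\begin{corollary}\label{cor:time}
Let $T$ be nondecreasing.
If one of the five linked variants can be decided in time $T(n)$ on instances of size $n$, then \PSAT{} can be decided in time $T(O(n))+n^{O(1)}$.
The same holds for counting solutions.
\end{corollary}

For example, the Satisfiability Hypothesis of Stearns and Hunt~\cite{sh} rules out time $2^{O(n^{1/2-\varepsilon})}$ for \PSAT, for every $\varepsilon>0$.
See~\cite{mit} for this bound and for the role of this hypothesis after the recent refutations of the Exponential Time Hypothesis.
By Corollary~\ref{cor:time}, the bound holds for all five linked variants, whereas composition with a quadratic reduction gives only the exponent $1/4$.

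We have not optimized the constants, which are very large.
Also, our reductions run in polynomial time but not in linear time, and we leave open whether linear time can be achieved.

\section{Incidence graphs forcing a quadratic size}\label{sec:lower}

Our reduction introduces crossings into a planar graph, only to remove them again by crossovers.
In contrast, the main reduction of~\cite{pilz} replaces edges by connected gadgets, so the original incidence graph is a minor of the new one.
We show that no reduction with this property beats the quadratic bound.
The example consists of nested cycles, the standard obstacle to small plane drawings~\cite{dlt}.

\begin{theorem}\label{thm:lower}
For every $m\ge1$, there is a planar 3-SAT formula $\phi$ of size $O(m)$ such that every instance of \LSAT{} whose incidence graph has $G_\phi$ as a minor has size at least $2m^2$.
\end{theorem}
\begin{proof}
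Draw $m$ nested triangles in each of three vertex-disjoint faces of the icosahedron, and add edges to obtain a triangulation.
Truncating all vertices gives a 3-connected cubic planar graph $H$ with $O(m)$ vertices.
On the sphere, $H$ has three families of $m$ disjoint nested cycles, and the outermost cycles bound three disjoint closed discs that contain their families.
Let $\phi$ have a variable for each edge of $H$ and, for each vertex, the clause formed by its three edges.
Then $G_\phi$ is a subdivision of $H$.

Let $(\psi,\kappa)$ be a linked instance such that $G_\psi$ has $G_\phi$ as a minor.
As $H$ is cubic, $G_\psi$ contains a subdivision of $H$.
Draw $G_\psi\cup\kappa$ on the sphere, using two parallel curves for an edge that belongs to both.
After a homeomorphism, $\kappa$ is a great circle through the poles, the variables have longitude $0$, the clauses have longitude $\pi$, and no vertex is at a pole.
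By Whitney's theorem, the embedding of $H$ is unique, so $G_\psi$ contains three families of nested cycles in disjoint discs as above.
One of these discs, $\Omega$, contains neither pole.
Let $Z_1,\dots,Z_m$ be its cycles, from the inside out.

On $\Omega$, the longitude divided by $\pi$ lifts to a continuous real function $h$, which has no local extremum in the interior of $\Omega$.
Each edge of $G_\psi$ runs from a variable to a clause on one side of $\kappa$.
So, for an edge in $\Omega$, the values of $h$ at its endpoints are consecutive integers, and all other values along it lie between them.
In particular, the maximum and the minimum of $h$ on each $Z_i$ are integers.
On the disc bounded by $Z_i$, the extremes of $h$ are attained only on $Z_i$.
Hence, from $Z_{i-1}$ to $Z_i$, the maximum rises and the minimum falls by at least one each.
It follows that the two differ by at least $2i-1$ on $Z_i$, so $Z_i$ has at least $4i-2$ vertices.
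The cycles are disjoint, and $\sum_{i=1}^m(4i-2)=2m^2$.
\end{proof}

\end{document}
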